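\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{On Rees algebras of general canonical and nonspecial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
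Let $I$ be the ideal of a general canonical curve of genus $g\geq 7$, or of a general linearly normal curve of degree at least $2g+2$. We prove that $I$ is of fiber type, that its Rees algebra and special fiber ring are normal, and that both are Cohen-Macaulay in characteristic zero. For canonical curves with $g\geq 13$, the Rees algebra is defined by the linear syzygies and the quadratic relations among the quadrics. The proof specializes the curve to a hyperplane section of a flag triangulation of the sphere or the disc, where all powers of the ideal can be controlled by matching theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subseteq\PP^r$ be a smooth curve whose ideal $I$ is generated by quadrics. The basic examples are general canonical curves of genus $g\geq5$, by Petri's theorem, and linearly normal curves of degree at least $2g+2$. The syzygies of these quadrics have been studied intensively. Much less is known about the polynomial relations among them, or about the higher powers of $I$. This information is encoded by the Rees algebra $\mcR(I)=\bigoplus_{k\geq0}I^k$ and the special fiber ring $\mcF(I)$, the coordinate rings of the graph and the image of the rational map given by the quadrics. Finding the equations and the singularities of such algebras is a standing problem in commutative algebra. Its known solutions mostly rely on a structure theorem for the ideal, and none is available for a general curve of large genus.

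In this paper we treat general curves of every genus. The ground field $\kk$ is algebraically closed, $\mm$ denotes the irrelevant ideal, and $\mcI$ is the ideal sheaf of $C$.

\begin{thm}\label{ThmMain}
Let $C$ be a general canonical curve of genus $g\geq7$, or a general curve of genus $g\geq1$ embedded by the complete linear system of a general line bundle of degree $d\geq2g+2$. Then:
\begin{enumerate}
\item $I^k=I^{(k)}\cap\mm^{2k}$ for all $k$, and $H^i(\mcI^k(j))=0$ for all $i>0$ and $j\geq2k$;
\item $I$ is of fiber type;
\item $\mcR(I)$ and $\mcF(I)$ are normal. If $\operatorname{char}\kk=0$, they have rational singularities, and hence they are Cohen-Macaulay.
\end{enumerate}
\end{thm}

\begin{thm}\label{ThmQuadrics}
Assume in addition that $g=11$ or $g\geq13$ in the canonical case, and that $g\geq7$ and $d\geq2g+4$ in the other case. Then $\mcF(I)$ is defined by quadratic relations, and $\mcR(I)$ is defined by these together with the linear syzygies of $I$.
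\end{thm}

Here ``general'' refers to a dense Zariski open set, which does not depend on $k$. The bound $g\geq7$ in Theorem \ref{ThmMain} cannot be lowered to $g\geq 6$, and Theorem \ref{ThmQuadrics} does not hold in the whole range of Theorem \ref{ThmMain}; see Example \ref{Ex}.

In genus zero, the blowup algebras were determined by Conca, Herzog and Valla \cite{CHV}. Their results were extended to all rational normal scrolls and to further ideals of $2\times2$ minors in \cite{Sa,RS}. Linearly presented Gorenstein ideals of height three are treated in \cite{KPU}. In positive genus, the earlier results we know concern the vanishing in (1). For curves of large degree, vanishing theorems for the sheaves $\mcI^k(j)$ are due to Thaddeus \cite{Th} and Bertram \cite{Be}. For canonical curves, $H^1(\mcI^2(j))=0$ for $j\geq3$ was proved by Wahl \cite{Wa} for a general curve, and by Arbarello, Bruno and Sernesi \cite{ABS} for all curves of genus at least $11$ and Clifford index at least $3$. To our knowledge, the equations of the Rees algebra were not known for either class of curves.

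We prove the theorems by showing that the relevant properties are open, and then verifying them on one very special curve for each genus and degree. This curve is a hyperplane section of the Stanley-Reisner surface of a flag triangulation; for spheres, it is one of the planar graph curves of Bayer and Eisenbud \cite{BE}. The ideal of the surface is an edge ideal. Its powers are governed by matchings, as in \cite{LT}, and planarity leaves only three kinds of obstruction to a matching. This gives the vanishing of local cohomology needed to pass to the curve. The special fiber ring of the surface has cubic equations, but they become redundant on the curve, where new quadratic equations appear. In the determinantal setting, the passage of the fiber type property to hyperplane sections is found in \cite{BCV}, and degenerations that preserve the Hilbert functions of all powers are used in \cite{RS}.

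\section{Preliminaries}

The symbol $[\cdot]_j$ denotes a graded component.

\subsection{Blowup algebras}
Let $I$ be an ideal of a polynomial ring $S$, minimally generated by quadrics $q_1,\dots,q_m$. We grade $\mcR(I)$ by $[\mcR(I)]_{(a,k)}=[I^k]_{2k+a}$. Then $\mcF(I)=\kk[q_1,\dots,q_m]$ is the algebra retract consisting of the bidegrees $(0,*)$. The {\bf defining ideal} of $\mcR(I)$ is the kernel of the map $S[T_1,\dots,T_m]\to\mcR(I)$ sending $T_i$ to $q_i$ in bidegree $(0,1)$. The ideal $I$ is of {\bf fiber type} if this kernel has generators of bidegrees $(*,1)$ and $(0,*)$. Theorem \ref{ThmQuadrics} says that the bidegrees $(1,1)$ and $(0,2)$ suffice.

\subsection{Families of curves}
Let $C\subseteq\PP^r=\operatorname{Proj}S$ be a nondegenerate local complete intersection curve. We say that $C$ has {\bf property (P)} if its ideal $I$ is generated by quadrics and
$$
[H^i_\mm(S/I^k)]_j=0\quad\text{for all } i\geq0,\ k\geq1,\ j\geq2k.
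$$
The vanishing means that $[I^k]_j=H^0(\mcI^k(j))$ and $H^{i}(\mcI^k(j))=0$ for $i>0$ and $j\geq2k$.

\begin{lemma}\label{LemOpen}
Let $D\subseteq\N^2$, and consider a flat family of nondegenerate local complete intersection curves in $\PP^r$ over a variety $B$. The members that have property (P), and whose Rees algebra has defining ideal generated in bidegrees belonging to $D$, form an open subset of $B$.
\end{lemma}

\begin{proof}
Let $b_0$ be such a member. We may take $B=\Spec A$, and we shrink $B$ around $b_0$ when needed. Let $\mcI$ be the ideal sheaf of the family. The sheaves $\mcI^k/\mcI^{k+1}$ are locally free on the family. Hence $\mcO/\mcI^k$ and $\mcI^k$ are flat over $B$, and $\mcI^k$ restricts to $\mcI_b^k$ on each fiber. By cohomology and base change, a basis of the quadrics of the fiber over $b_0$ lifts to sections $q_1,\dots,q_m$ of $\mcI(2)$, and we may assume that these generate $\mcI(2)$.

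Let $P=(A\otimes S)[T_1,\dots,T_m]$. The sheaf $\bigoplus_k\mcI^k(2k)$ is coherent on $\PP^r_{A[T]}$, so by Serre's theorems
$$
M^i=\bigoplus_{a,k\geq0}H^i\big(\mcI^k(2k+a)\big)
$$
is a finitely generated $P$-module. By (P), base change and Nakayama's lemma, each graded component of $M^i$, for $i>0$, and of $\operatorname{coker}(P\to M^0)$ vanishes near $b_0$. By finite generation, we may assume that these modules are zero. Then the higher cohomology vanishes on all fibers, while $M^0$ is flat over $A$ and commutes with base change. So every member has property (P), with Rees algebra $M^0\otimes\kk(b)$ and defining ideal $K\otimes\kk(b)$, where $K=\ker(P\to M^0)$. Let $K'\subseteq K$ be generated by the components with bidegree in $D$. The same argument shows that $K/K'$ vanishes near $b_0$.
\end{proof}

\subsection{Flag surfaces}
A {\bf flag surface} is a triangulation $\Delta$ of the $2$-sphere or of the closed disc whose faces are exactly the cliques of its graph. This graph is planar and contains no $K_4$. Two adjacent vertices have at most two common neighbors. The link of a vertex is an induced path, or an induced cycle of length at least $4$.

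Let $V$ be the vertex set. We write $u\sim v$, and say that $u,v$ are {\bf close}, if they are equal or adjacent. Otherwise, we call $uv$ a {\bf diagonal}. We denote by $N(v)$ the set of neighbors of $v$, and by $O(v)$ the set of vertices not close to $v$.

\begin{definition}
A flag surface is {\bf admissible} if the set of common neighbors of the ends of any diagonal is a union of two, possibly empty, cliques. It is {\bf strict} if it has no induced $4$-cycle and every induced $5$-cycle is the link of a vertex.
\end{definition}

A strict surface is admissible, because it satisfies the following condition:
\begin{enumerate}
\item[$(\dagger)$] If $u\not\sim v$, there are at most two vertices close to both $u$ and $v$, and they are close to each other.
\end{enumerate}
The next statement is proved in Appendix \ref{App}.

\begin{prop}\label{PropExist}
The following flag surfaces exist:
\begin{enumerate}
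\item admissible spheres with $n\geq8$ vertices;
\item admissible discs with $g\geq1$ interior and $\beta\geq4$ boundary vertices;
\item strict spheres with $n=12$ or $n\geq14$ vertices;
\item strict discs with $g\geq7$ interior and $\beta\geq6$ boundary vertices.
\end{enumerate}
\end{prop}

\section{Powers of the ideal of a flag surface}\label{SecPowers}

Let $\Delta$ be a flag surface, let $R=\kk[x_v: v\in V]$, and let $J=(x_ux_v: u\not\sim v)$ be the Stanley-Reisner ideal of $\Delta$. This section is devoted to the following vanishing theorem.

\begin{thm}\label{ThmVanishing}
Let $\Delta$ be admissible and $k\geq1$. Then $[H^i_\mm(R/J^k)]_j=0$ if $i=0$ and $j\geq2k$, and also if $i>0$ and $j\geq2k-1$.
\end{thm}

For $a\in\Z^V$ and $W\subseteq V$, put $a(W)=\sum_{w\in W}a_w$ and $|a|=a(V)$. We identify vertices and subsets of $V$ with their indicator vectors. For $a\in\N^V$, let $\Gamma_a$ be the graph with $a_v$ copies of each vertex $v$, where a copy of $u$ is joined to a copy of $v$ when $u\not\sim v$. Let $\nu(a)$ be the largest size of a matching of $\Gamma_a$. Thus $x^a\in J^k$ if and only if $\nu(a)\geq k$. Finally, set
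$$
\psi_v(a)=a(O(v))+\tfrac12a(N(v)).
$$

\begin{lemma}\label{LemMatching}
The number $\nu(a)$ is the minimum of $\lfloor|a|/2\rfloor$, the numbers $|a|-a(T)$ for triangles $T\in\Delta$, and the numbers $\lfloor\psi_v(a)\rfloor$ for $v\in V$.
\end{lemma}

\begin{proof}
The linear functions $|a|/2$, $|a|-a(T)$ and $\psi_v(a)$ are nonnegative on $\N^V$ and at least $1$ on each diagonal, so they bound $\nu(a)$ from above.

By the Gallai-Edmonds theorem \cite[Theorem 2.2.3]{Di}, there is a set $U$ of vertices of $\Gamma_a$ such that all components $K$ of $\Gamma_a-U$ are factor-critical and
$$
\nu(a)=|U|+\sum_K\lfloor|K|/2\rfloor.
$$
Vertices of $\Delta$ with copies in different components are close. In particular, the vertices underlying the one-element components form a face $\sigma$. Call the remaining components large. A large component is not bipartite, so it involves at least three vertices of $\Delta$. None of these has a copy in another component, as copies of one vertex have the same neighbors. Two large components would therefore give a $K_{3,3}$ in the graph of $\Delta$, contradicting planarity.

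If there is no large component, then $\nu(a)=|U|\geq|a|-a(T)$ for any triangle $T\supseteq\sigma$. If there is one, say $K$, its underlying vertices are adjacent to all of $\sigma$, so $|\sigma|\leq1$. For $\sigma=\emptyset$ we get $\nu(a)\geq\lfloor|a|/2\rfloor$. For $\sigma=\{v\}$ we have $|K|\leq a(N(v))$, whence
$\nu(a)\geq|a|-a_v-\lceil|K|/2\rceil\geq\lfloor\psi_v(a)\rfloor$.
\end{proof}

Fix $k\geq1$ and $a\in\N^V$ with $|a|\geq2k-1$, and put $\theta=|a|-k+1$, so that $2\theta-1\geq|a|$. Call a triangle $T$ {\bf heavy} if $a(T)\geq\theta$. Any two heavy triangles share a vertex in the support of $a$. Call a vertex $v$ {\bf heavy} if $\psi_v(a)<k$. This is equivalent to each of the inequalities
\begin{equation}\label{EqHeavy}
2a_v+a(N(v))\geq2\theta-1,\qquad a_v\geq a(O(v))+|a|-2k+1.
\end{equation}
For $F\subseteq V$, let $R_F$ be the localization of $R$ at the variables in $F$, and consider the complex
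$$
\Delta_a=\{F\subseteq V: x^a\notin J^kR_F\}.
$$
Apply Lemma \ref{LemMatching} to $a+tF$ with $t\gg0$. It shows that the nonempty faces of $\Delta_a$ are the heavy vertices and the nonempty faces of the heavy triangles.

\begin{lemma}\label{LemContractible}
If $\Delta$ is admissible and $\Delta_a$ has a vertex, then $\Delta_a$ is contractible.
\end{lemma}

\begin{proof}
Suppose first that $u\neq v$ are heavy vertices. Write $B=N(u)\cap N(v)$ as a union of cliques $B_1,B_2$, and add the first inequalities \eqref{EqHeavy} for $u$ and $v$. If $u\not\sim v$, then $a_u+a_v+a(N(u))+a(N(v))\leq|a|+a(B)$, so $a_u+a_v+a(B)\geq2\theta-1$. Thus $\{u\}\cup B_1$ or $\{v\}\cup B_2$ has weight at least $\theta$. If $u\sim v$, then $a(N(u))+a(N(v))\leq|a|+a(B)$, so $2a_u+2a_v+a(B)\geq2\theta-1$. Thus some $\{u,v\}\cup B_i$ has weight at least $\theta$. In both cases there is a heavy triangle. Consequently, $\Delta_a$ is a point if no triangle is heavy.

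Now let $T$ be a heavy triangle and $v\notin T$ a heavy vertex. Since $a_v\geq a(O(v))$, the face $\{v\}\cup(T\cap N(v))$ has weight at least $a(T)$. So $v$ lies in a heavy triangle, and $\Delta_a$ is the union of the heavy triangles. If they have a common vertex, it is a cone.

Otherwise, take a minimal family $T_1,\dots,T_s$ of heavy triangles with empty intersection, so $s\geq3$. Choose $v_i$ lying in all of them except $T_i$. The $v_i$ form a clique. Hence $s=3$, the set $T_0=\{v_1,v_2,v_3\}$ is a triangle, and $T_i$ is obtained from $T_0$ by replacing $v_i$ with a vertex $p_i\not\sim v_i$. The $p_i$ are distinct, so
$$
3\theta\leq a(T_1)+a(T_2)+a(T_3)\leq a(T_0)+|a|,
$$
and $T_0$ is heavy. Any heavy triangle meets $T_0$, say in $v_i$, and also meets $T_i$, necessarily away from $p_i$. It therefore contains an edge of $T_0$, and is one of $T_0,\dots,T_3$. Thus $\Delta_a$ is a disc.
\end{proof}

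\begin{proof}[Proof of Theorem \ref{ThmVanishing}]
Let $b\in\Z^V$ with $|b|\geq2k-1$. Let $a$ be its positive part, and $\sigma=\{v:b_v<0\}$. Takayama's formula \cite{Ta} states that
$$
[H^i_\mm(R/J^k)]_b\cong\widetilde H^{\,i-|\sigma|-1}\big(\operatorname{link}_{\Delta_a}\sigma;\kk\big),
$$
where the right side is zero if $\sigma\notin\Delta_a$.

Let $\sigma=\emptyset$. By Lemma \ref{LemContractible}, this group vanishes unless $i=0$ and $\Delta_a=\{\emptyset\}$. In that case $|a|=2k-1$ by Lemma \ref{LemMatching}.

Let $\sigma\neq\emptyset$. Then $|a|\geq2k$ and $a(\sigma)=0$, so no vertex of $\sigma$ is heavy, by \eqref{EqHeavy}. The facets of the link are thus the sets $T\setminus\sigma$, for heavy triangles $T\supseteq\sigma$. They are nonempty and meet pairwise. They are either single vertices, or edges of a graph without triangles. So the link, if it has any faces, is a cone.
\end{proof}

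\section{Blowup algebras of the special curves}

Let $\Delta$ be an admissible flag surface. Put $\ell=\sum_{v}x_v$, $S=R/(\ell)$ and $\bar J=JS$, and let $C_\Delta=\operatorname{Proj}S/\bar J$. We now transfer the results of Section \ref{SecPowers} to this curve.

\begin{prop}\label{PropSmoothing}
The curve $C_\Delta$ is nodal, with saturated ideal $\bar J$. If $\Delta$ is a sphere with $g+1$ vertices, then $C_\Delta$ is a flat limit of smooth canonical curves of genus $g$. If $\Delta$ is a disc with $g$ interior and $\beta$ boundary vertices, then $C_\Delta$ is a flat limit of smooth linearly normal curves of genus $g$ and degree $2g+\beta-2$.
\end{prop}

\begin{proof}
We use standard facts on Stanley-Reisner rings \cite[Chapter 5]{BH}. The ring $R/J$ is Cohen-Macaulay of dimension $3$, and $\ell$ is a nonzerodivisor on it. So $\bar J$ is saturated, and $C_\Delta$ is connected and linearly normal. The hyperplane $\ell=0$ avoids the coordinate points. Hence $C_\Delta$ has one line for each triangle, one node for each interior edge, and no other singularities.

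For a sphere, $R/J$ is Gorenstein with $a$-invariant $0$. So $\omega_{C_\Delta}\cong\mcO(1)$, and the arithmetic genus is $|V|-1=g$. For a disc, $H^1(\mcO_{C_\Delta}(1))$ embeds in $[H^3_\mm(R/J)]_0\cong\widetilde H^2(\Delta;\kk)=0$. The degree is the number of triangles, $2g+\beta-2$, and $h^0(\mcO_{C_\Delta}(1))=g+\beta-1$. By Riemann-Roch, the arithmetic genus is $g$.

A nodal curve can be smoothed together with any line bundle; for a sphere we use the relative dualizing sheaf. In both cases $h^0$ is constant near the special fiber, so the embedding extends to the family.
\end{proof}

\begin{prop}\label{PropP}
The curve $C_\Delta$ has property (P).
\end{prop}

\begin{proof}
The only monomial prime containing $\ell$ is $\mm$, so $(J^k:\ell)/J^k$ has finite length. The exact sequence
$0\to\big(R/(J^k:\ell)\big)(-1)\to R/J^k\to S/\bar J^k\to0$
therefore gives exact sequences
$$
[H^i_\mm(R/J^k)]_j\longrightarrow[H^i_\mm(S/\bar J^k)]_j\longrightarrow[H^{i+1}_\mm(R/J^k)]_{j-1}.
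$$
For $j\geq2k$ the outer terms vanish by Theorem \ref{ThmVanishing}.
\end{proof}

Introduce a variable $T_{uv}$ for each diagonal $uv$, and let $\mcT\subseteq\kk[T]$ be the toric ideal of relations among the monomials $x_ux_v$. Call $a\in\N^V$ {\bf critical} if $a+w$ is a sum of diagonals for every vertex $w$. In this case, choose a monomial $\mu_{a+w}\in\kk[T]$ mapping to $x^ax_w$ for each $w$, and set
$$
\rho_a=\sum_{w\in V}\mu_{a+w}.
$$
This polynomial maps to $\ell x^a$, and it is well defined modulo $\mcT$.

\begin{prop}\label{PropFiberType}
The defining ideal of $\mcR(\bar J)$ is generated by the images of the syzygies of $J$, the ideal $\mcT$, and the $\rho_a$ with $a$ critical. In particular, $\bar J$ is of fiber type.
\end{prop}

\begin{proof}
By Villarreal's theorem \cite{Vi}, ideals generated by squarefree quadratic monomials are of fiber type. So the first two sets of relations define $\mcR(J)/\ell\mcR(J)$. The kernel of the surjection from this ring to $\mcR(\bar J)$ is $\bigoplus_k\ell(J^k:\ell)/\ell J^k$. The ideal $J^k:\ell$ is zero in degrees less than $2k-1$, and it lies in the saturation of $J^k$. By Theorem \ref{ThmVanishing}, it agrees with $J^k$ in degrees at least $2k$, and with $J^k:\mm$ in degree $2k-1$. Finally, $[J^k:\mm]_{2k-1}$ is spanned by the $x^a$ with $a$ critical and $|a|=2k-1$.
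\end{proof}

\section{Quadratic equations}

Throughout this section $\Delta$ is strict. Our goal is the following result.

\begin{thm}\label{ThmSpecialQuadrics}
The defining ideal of $\mcR(\bar J)$ is generated in bidegrees $(1,1)$ and $(0,2)$.
\end{thm}

We examine the relations $\rho_a$ first, and then the ideal $\mcT$.

\subsection{Critical vectors}
A {\bf free triple} is a set of three vertices, no two of them close, with no common neighbor. A free triple $\tau$ is critical, and $\rho_\tau$ is a quadric.

\begin{lemma}\label{LemCritical}
Every critical vector $a$ is the sum of a free triple and some diagonals.
\end{lemma}

\begin{proof}
Let $|a|=2k-1$. Write some $a+w$ as a sum of diagonals and remove a diagonal $wy$. Then both $a-y$ and $a+y$ are sums of diagonals. Comparing the corresponding matchings in $\Gamma_{a+y}$ gives an alternating path of odd length between two copies of $y$. Identifying its ends, we find an odd cycle in $\Gamma_a$ whose complement has a perfect matching.

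A shortest cycle with this property has no chords, so it consists of copies of distinct vertices. Let $\tau\subseteq V$ be the set of these vertices. Since $\Delta$ has no induced $4$-cycle, $|\tau|$ is $3$ or $5$. If $|\tau|=5$, then $\tau$ induces a $5$-cycle in $\Delta$, which is a link. So either $\tau$ is a free triple and we are done, or $\tau\subseteq N(v)$ for some $v$.

In the latter case, $\psi_v(a)=\psi_v(a+v)\geq k$ and $\psi_v(\tau)=|\tau|/2$. The vector $a-\tau$ is a sum of $k-(|\tau|+1)/2$ diagonals, so one of them, say $pq$, has $\psi_v(p+q)>1$. We may thus assume $p\not\sim v$ and $q\neq v$. It suffices to decompose $\tau+p+q$ as in the statement.

\smallskip
\underline{Case 1: $\tau$ is a cycle $t_1,\dots,t_5$.}
By $(\dagger)$, the set $P=N(p)\cap\tau$ is a clique, and the only vertices close to both $t_{i-1}$ and $t_{i+1}$ are $v$ and $t_i$. We claim that some edge of $\tau$ contains $P$ and has an end not close to $q$. If $P$ is an edge, the vertices close to both its ends are those of $P\cup\{v,p\}$, and $q$ is not among them. If $P=\{t_i\}$, then $q\neq t_i$, so $q$ is not close to both $t_{i-1}$ and $t_{i+1}$. If $P=\emptyset$, apply the last argument to any $t_i\neq q$.

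Relabel so that $P\subseteq\{t_4,t_5\}$ and $q\not\sim t_5$. Then $\{p,t_1,t_3\}$ is a free triple, and $t_2t_4$ and $qt_5$ are diagonals.

\smallskip
\underline{Case 2: $\tau=\{t_1,t_2,t_3\}$.}
For $\{i,j,l\}=\{1,2,3\}$, let $u_l$ be the common neighbor of $t_i,t_j$ other than $v$, when there is one. By $(\dagger)$ it lies in the link of $v$. This link has no triangles and no vertices of degree three, so $u_l\not\sim t_l$, and $u_i\not\sim u_j$ for $i\neq j$. Recall that the neighbors of $p$ in the link form a clique.

Suppose that $p$ is close to no $t_i$. It is enough to find $l$ such that $q\not\sim t_l$ and $u_l$ is not a neighbor of $p$, for then $\{p,t_i,t_j\}$ is free. If $q$ is close to at most one vertex of $\tau$, each requirement excludes at most one index. Otherwise $q=u_l$ for some $l$, and this index works.

Suppose that $p\sim t_1$. Then $\{p,t_2,t_3\}$ is free, so we may assume $q\sim t_1$. Let $z$ be the common neighbor of $p,q$ other than $t_1$, when there is one. Then $z\neq v$, and $z\sim t_1$ by $(\dagger)$. The triple $\{p,q,t_2\}$ is free unless $t_2$ is close to $q$ or $z$, which forces $u_3\in\{q,z\}$. Likewise, $\{p,q,t_3\}$ is free unless $u_2\in\{q,z\}$. Since $u_2\not\sim u_3$, one of the two triples is free. The remaining two vertices of $\tau$ form a diagonal.
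\end{proof}

\subsection{The toric ideal}
A {\bf net} is a set of six vertices $t_1,t_2,t_3,s_1,s_2,s_3$ such that the $t_i$ form a triangle, no two of the $s_i$ are close, and $t_i\sim s_j$ if and only if $i=j$. A net is a sum of diagonals in exactly two ways, giving the cubic
\begin{equation}\label{EqNet}
T_{t_1s_2}T_{t_2s_3}T_{t_3s_1}-T_{t_1s_3}T_{t_2s_1}T_{t_3s_2}\in\mcT.
\end{equation}
The next lemma uses the analysis of chords of even closed walks, in the manner of \cite{OH}.

\begin{lemma}\label{LemToric}
A binomial in $\mcT$ of degree $m\geq3$ lies in the ideal generated by the elements of $\mcT$ of lower degree, unless it is the cubic \eqref{EqNet} of a net.
\end{lemma}

\begin{proof}
Let $\mu-\mu'$ be a binomial not generated in lower degree. Then $\mu$ and $\mu'$ cannot be joined by a chain of monomials with the same image in $R$ in which consecutive ones share a variable. In particular, their diagonals form a single alternating closed walk: there is a cyclic sequence $v_1,\dots,v_{2m}$ with $v_i\not\sim v_{i+1}$ and
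$$
\mu=T_{v_1v_2}T_{v_3v_4}\cdots,\qquad \mu'=T_{v_2v_3}T_{v_4v_5}\cdots.
$$
It has two properties.
\begin{enumerate}
\item[(a)] If $i-j$ is odd and $i-j\not\equiv\pm1$ modulo $2m$, then $v_i\sim v_j$.
\item[(b)] For each $i$, at least one of $v_{i-2}\sim v_i$, $v_{i-1}\sim v_{i+1}$, $v_i\sim v_{i+2}$ holds.
\end{enumerate}
If (a) fails, then $T_{v_iv_j}$ can be completed along the two arcs between $i$ and $j$ to a monomial sharing variables with both $\mu$ and $\mu'$. If (b) fails, we can rewrite two factors in each of $\mu,\mu'$ so that both become divisible by $T_{v_{i-1}v_{i+1}}$. By (a), vertices with distinct indices of the same parity are distinct.

Let $m=3$, and let $E=\{i\in\Z/6: v_{i-1}\sim v_{i+1}\}$. By (a) and $(\dagger)$ we cannot have both $v_1\sim v_3$ and $v_4\sim v_6$. By symmetry, $E$ contains no two opposite indices. By (b), it contains one of any three consecutive indices. Hence $E$ is a parity class, and the six vertices form a net.

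Let $m\geq4$. We claim that exactly one of $v_1\sim v_5$ and $v_2\sim v_6$ holds. If both hold, then $v_5,v_6$ are both close to $v_1$ and $v_2$, contradicting $(\dagger)$. If neither holds, replace $T_{v_1v_2}T_{v_5v_6}$ by $T_{v_1v_5}T_{v_2v_6}$ in $\mu$. The new binomial is not generated in lower degree either, and its walk is $v_1,v_5,v_4,v_3,v_2,v_6,v_7,v_8,\dots$. Property (a) for the two walks shows that $v_3,v_4$ are both close to $v_7$ and $v_8$, again contradicting $(\dagger)$.

The claim holds for all cyclic shifts, so we may assume that $v_i\sim v_{i+4}$ for all odd $i$. Then $v_2\not\sim v_4$, since otherwise $v_1,v_2$ would both be close to $v_4$ and $v_5$. In the same way $v_i\not\sim v_{i+2}$ for all even $i$, and (b) gives $v_i\sim v_{i+2}$ for all odd $i$. If $m\leq5$, the vertices of odd index form a clique of size $m$, which is impossible. If $m\geq6$, then $v_7,v_9,v_{11}$ are close to both $v_2$ and $v_4$, contradicting $(\dagger)$.
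\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSpecialQuadrics}]
As $\Delta$ has no induced $4$-cycle, any two disjoint diagonals are joined by a third one. So the syzygies of $J$ are generated by linear ones. Let $Q\subseteq\kk[T]$ be generated by $[\mcT]_2$ and the $\rho_\tau$, for free triples $\tau$. By Lemma \ref{LemCritical}, each $\rho_a$ is a multiple of some $\rho_\tau$ modulo $\mcT$. By Proposition \ref{PropFiberType} and Lemma \ref{LemToric}, it remains to show that $Q$ contains the cubics \eqref{EqNet}.

Given a net, put $\tau=\{s_1,s_2,t_3\}$ and $\tau'=\{s_1,s_3,t_2\}$. By $(\dagger)$, a common neighbor of $\tau$ would be close to $t_1,t_2,t_3$, hence equal to one of them. But no $t_i$ is close to both $s_1$ and $s_2$. So $\tau$ is free, and so is $\tau'$. Let $a=\{t_2,t_3,s_1,s_2,s_3\}$. Then $Q$ contains
$$
T_{t_2s_3}\rho_\tau-T_{t_3s_2}\rho_{\tau'}=\sum_{w\in V}\big(T_{t_2s_3}\mu_{\tau+w}-T_{t_3s_2}\mu_{\tau'+w}\big).
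$$
The summand indexed by $w$ lies in $\mcT$ and has multidegree $a+w$. For $w=t_1$ it is \eqref{EqNet}.

The graph induced on $a$ is the path $s_2,t_2,t_3,s_3$ together with the isolated vertex $s_1$. So if $a+w$ is a net, then $w$ is adjacent to $t_2,t_3,s_1$. Then $w\sim t_1$ by $(\dagger)$, and $w=t_1$ because there is no $K_4$. By Lemma \ref{LemToric}, all other summands lie in $Q$. Hence so does \eqref{EqNet}.
\end{proof}

\section{Singularities and proof of the main theorems}

The singularities of the blowup algebras of a smooth curve are controlled by property (P).

\begin{lemma}\label{LemSing}
Let $C$ be a smooth curve with property (P). Then $\mcR(I)$ and $\mcF(I)$ are normal, and they have rational singularities if $\operatorname{char}\kk=0$.
\end{lemma}

\begin{proof}
Let $X$ be the blowup of $\PP^r$ along $C$, with hyperplane class $H$ and exceptional divisor $E$. Let $Y$ be the total space of $\mcO_X(-H)\oplus\mcO_X(E-2H)$, a smooth variety of dimension $r+2$. Then
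$$
H^i(Y,\mcO_Y)=\bigoplus_{a,k\geq0}H^i\big(\PP^r,\mcI^k(2k+a)\big).
$$
By (P), this is $\mcR(I)$ for $i=0$ and zero for $i>0$. In particular, $\mcR(I)$ is normal. The morphism $Y\to\Spec\mcR(I)$ is projective, since $H$ and $2H-E$ are base point free. It is birational, since it is its own Stein factorization and $\dim\mcR(I)=r+2$. Hence $\mcR(I)$ has rational singularities in characteristic zero. Both properties pass to the direct summand $\mcF(I)$, the second one by Boutot's theorem \cite{Bo}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmMain} and \ref{ThmQuadrics}]
Use Proposition \ref{PropExist} to choose an admissible surface $\Delta$, as follows. In the canonical case, take a sphere with $g+1$ vertices. In the other case, take a disc with $g$ interior and $d-2g+2$ boundary vertices. Under the hypotheses of Theorem \ref{ThmQuadrics}, take $\Delta$ strict.

By Propositions \ref{PropP} and \ref{PropFiberType}, the curve $C_\Delta$ has property (P) and its ideal is of fiber type. If $\Delta$ is strict, Theorem \ref{ThmSpecialQuadrics} applies as well. By Proposition \ref{PropSmoothing} and Lemma \ref{LemOpen}, some smooth curve of the required kind has the same properties. The smooth embedded curves of this kind form an irreducible family, so Lemma \ref{LemOpen} gives these properties on a dense open subset.

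This proves Theorem \ref{ThmQuadrics} and item (2) of Theorem \ref{ThmMain}. Item (1) restates (P), because $I^{(k)}$ is the saturation of $I^k$ when $C$ is smooth. Item (3) is Lemma \ref{LemSing}.
\end{proof}

We also obtain the Hilbert functions of the blowup algebras, and thus the number of equations in Theorem \ref{ThmQuadrics}.

\begin{cor}\label{CorHilbert}
Let $C\subseteq\PP^r$ be as in Theorem \ref{ThmMain}, of degree $d$. For $j\geq2k$ we have
\begin{equation}\label{EqHilbert}
\dim[I^k]_j=\binom{j+r}{r}-\binom{k+r-2}{r-1}(jd+1-g)+\binom{k+r-2}{r}\big((r+1)d+2g-2\big).
\end{equation}
In the canonical case, the quadrics through $C$ map $\PP^{g-1}$ birationally onto a projectively normal variety of degree $2^{g-1}-2(g-1)(g-3)$.
\end{cor}

\begin{proof}
By (P), we have $\dim[I^k]_j=\binom{j+r}{r}-\sum_{i<k}\chi\big(\operatorname{Sym}^i\mathcal N^\vee(j)\big)$, where the normal bundle $\mathcal N$ has rank $r-1$ and degree $(r+1)d+2g-2$. Riemann-Roch gives \eqref{EqHilbert}. For $j=2k$, the coefficient of $k^r/r!$ is $2^r-(r-1)d+2g-2$. In the canonical case this is the stated number, which is positive. Since $\mcF(I)$ is the full section ring of $2H-E$, the map is birational.
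\end{proof}

\begin{example}\label{Ex}
A general canonical curve of genus $11$ lies on $36$ quadrics. By \eqref{EqHilbert}, its Rees algebra is defined by $160$ linear syzygies and $125$ quadratic relations.

A canonical curve of genus $6$ lies on $6$ quadrics, so $\dim[I^3]_6\leq56$, whereas \eqref{EqHilbert} gives $57$. So Theorem \ref{ThmMain}(1) fails in genus $6$.

For $(g,d)=(3,8)$, the ring $\mcF(I)$ has $7$ generators, dimension $6$ and multiplicity $4$. It is therefore defined by a quartic.
\end{example}

\section{Questions}

Our method does not identify the open sets on which the theorems hold. In view of \cite{ABS}, one may hope for a criterion in terms of the Clifford index.

\begin{question}
Does every canonical curve of Clifford index at least $3$ have property (P), and is its ideal of fiber type?
\end{question}

Theorem \ref{ThmQuadrics} leaves out a few genera, since the construction of strict spheres does not reach them.

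\begin{question}
For which $g\in\{7,8,9,10,12\}$ is the special fiber ring of a general canonical curve of genus $g$ defined by quadrics?
\end{question}

In genus zero the special fiber ring is Koszul \cite{CHV}. The cubics \eqref{EqNet} prevent us from deducing this property from the toric ring of $\Delta$.

\begin{question}
Is $\mcF(I)$ Koszul for a general canonical curve of large genus?
\end{question}

\appendix

\section{Triangulations}\label{App}

\begin{proof}[Proof of Proposition \ref{PropExist}]
(1) Call an edge $uv$ of a flag sphere \emph{simple} if the other two vertices $p,q$ of the triangles containing it have no common neighbors besides $u,v$. Subdividing any edge $uv$ by a new vertex $z$, joined to $u,v,p,q$, preserves flagness. If $uv$ is simple, it also preserves admissibility. Indeed, the common neighbors of $u,v$, and those of $p,q$, now form a path on three vertices. The link of $z$ is a $4$-cycle, and the other diagonals are unaffected. Moreover, the edge $up$ is simple in the new sphere: if $upw$ is the triangle with $w\neq z$, then $w$ is adjacent to neither $v$ nor $q$.

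It thus suffices to find an admissible sphere with $8$ vertices and a simple edge. Take the bipyramid with apexes $h,h'$ over the cycle $1,\dots,5$, and subdivide the edge $h1$. All degrees are at most $5$, and no two vertices have five common neighbors, so this sphere is admissible. Its edge $h2$ is simple. Note that all the spheres obtained have a vertex of degree $4$.

(2) Deleting a vertex of degree $4$ from these spheres gives admissible discs with $\beta=4$ and any $g\geq3$. For $g=1,2$, use the suspension of a path on $g+2$ vertices. To increase $\beta$ by one, glue a new triangle along a boundary edge. This preserves admissibility, and also strictness, because the new vertex has just two neighbors and they are adjacent.

(3) For $m\geq5$, let $A_m$ be the flag sphere with vertex set $\Z/2m\cup\{h_0,h_1\}$ and triangles $\{i,i+1,i+2\}$ and $\{h_{i\bmod2},i,i+2\}$. Let $Z$ be an induced cycle of length $4$ or $5$. It cannot contain both $h_0$ and $h_1$, which are at distance $3$. If it contains one of them, its other vertices must be $i-2,i-1,i+1,i+2$ for some $i$, and $Z$ is the link of $i$. If it contains neither, it winds around $\Z/2m$; otherwise it would lift to $\Z$, and the two neighbors of its largest vertex would be adjacent. This forces $m=5$, and $Z$ is the link of $h_0$ or $h_1$. So $A_m$ is strict, with $2m+2$ vertices.

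Next, let $c$ be a vertex of a strict sphere whose link is divided into two arcs $L_1,L_2$, each with at least three edges. Split $c$ into adjacent vertices $c_1,c_2$, with $c_i$ joined to the vertices of $L_i$. The result is a flag sphere, and we claim that it is strict. Let $Z$ be an induced cycle of length $4$ or $5$ in it.
\begin{itemize}
\item If $Z$ avoids $c_1$ and $c_2$, it was the link of a vertex not close to $c$, and it still is.
\item If $Z$ contains both, contracting $c_1c_2$ gives an induced $4$-cycle, or a triangle joining interior vertices of $L_1$ and $L_2$. Both are impossible.
\item Otherwise $Z$ consists of, say, $c_1$ and a path with ends in $L_1$. Suppose that no inner vertex of this path is adjacent to $c$. Then replacing $c_1$ by $c$ gives the link of a vertex, which must be interior to $L_1$, and $Z$ is the new link of that vertex. If some inner vertex is adjacent to $c$, then all are, since there was no induced $4$-cycle. The path is then $L_2$, and $Z$ is the link of $c_2$.
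\end{itemize}
For $m\geq6$, splitting one or both of $h_0,h_1$ in $A_m$ gives strict spheres with $2m+3$ and $2m+4$ vertices. Together with $A_5$ and $A_6$, this proves (3).

(4) Each of these spheres with $n\geq14$ vertices has a vertex of degree $6$, namely $h_0$ in $A_6$ and an end of an arc $L_i$ otherwise. Deleting it gives a strict disc with $\beta=6$ and $g=n-7$. Larger values of $\beta$ are obtained as in (2).
\end{proof}

\end{document}
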